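\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\pn}{{\rm pn}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\Ev}{{\rm Ev}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Gallai's path decomposition conjecture\\ for graphs of girth at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path number of a graph is the least number of paths into which its edge set can be partitioned.
According to a conjecture of Gallai (1968), the path number of a connected graph of order \(n\) never exceeds \(\lceil n/2\rceil\).
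This is known for planar graphs and other sparse classes, and for graphs whose vertices of even degree induce a very sparse subgraph.
For graphs of girth \(g\geq 4\), Harding and McGuinness (2014) obtained the bound \((1+1/g)n/2\).
We prove Gallai's Conjecture for all graphs of girth at least five.
More precisely, such a graph has path number at most \(p/2+\nu\), where \(p\) is its number of vertices of odd degree and \(\nu\) is the size of a largest matching among its vertices of even degree.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and have no loops or parallel edges.
A \emph{path decomposition} of a graph \(G\) is a set of paths in \(G\) such that each edge of \(G\) lies in exactly one of them.
The least size of such a set is the \emph{path number} \(\pn(G)\).
The central problem on this parameter was recorded by Lov\'asz~\cite{Lovasz}.

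\begin{conjecture}[Gallai, 1968]\label{conj:gallai}
Every connected graph \(G\) of order \(n\) satisfies \(\pn(G)\leq\lceil n/2\rceil\).
\end{conjecture}

If the slightly stronger bound \(\pn(G)\leq\lfloor n/2\rfloor\) holds, then \(G\) is called a \emph{Gallai graph}.

Most results on Conjecture~\ref{conj:gallai} are of two kinds.
Those of the first kind restrict the subgraph \(\Ev(G)\) induced by the vertices of even degree.
The conjecture holds if \(\Ev(G)\) has at most one vertex (Lov\'asz~\cite{Lovasz}), if it is a forest (Pyber~\cite{Pyber}), if its blocks are triangle-free and subcubic (Fan~\cite{Fan}), and if it is subcubic (Botler and Sambinelli~\cite{BS}).
Those of the second kind require \(G\) itself to be sparse.
Bonamy and Perrett~\cite{BP} settled the case of maximum degree at most~\(5\).
Botler, Jim\'enez, and Sambinelli~\cite{BJS} settled triangle-free planar graphs, Blanch\'e, Bonamy, and Bonichon~\cite{BBB} all planar graphs, and Zhang, Liu, and Hong~\cite{ZLH} the \(K_5\)-minor-free graphs.
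In each of these classes, the average degree of \(\Ev(G)\) is less than~\(6\).
For arbitrary graphs, Dean and Kouider~\cite{DK} and Yan~\cite{Yan} proved that \(\pn(G)\leq 2n/3\), and Gir\~ao, Granet, K\"uhn, and Osthus~\cite{GGKO} obtained \(n/2+o(n)\) for graphs of linear minimum degree.

Forbidding short cycles is known to help.
Harding and McGuinness~\cite{HM} showed that a graph of girth \(g\geq4\) with \(p\) vertices of odd degree and \(q\) vertices of even degree has path number at most \(p/2+(1+1/g)q/2\).
This approaches Gallai's bound as \(g\) grows, but does not reach it for any \(g\).
Botler and Jim\'enez~\cite{BJ} reached it for \(2k\)-regular graphs that have girth at least \(2k-2\) and two disjoint perfect matchings, and Jim\'enez and Wakabayashi~\cite{JW} for a class of sparse triangle-free graphs.
To our knowledge, no constant lower bound on the girth was known to imply the conjecture.

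We prove that every graph of girth at least five is a Gallai graph, with no assumption on degrees, density, or embedding.
Such a graph may have on the order of \(n^{3/2}\) edges and all its degrees even.
In fact, we obtain the sharper bound
\begin{equation}\label{eq:main}
\pn(G)\;\leq\;\frac{\odd(G)}{2}+\nu\big(\Ev(G)\big),
\end{equation}
where \(\odd(G)\) counts the vertices of odd degree and \(\nu\) is the matching number.
Moreover, only short cycles through vertices of even degree need to be excluded (see Theorem~\ref{theo:main}).
Since \(\pn(G)\geq\odd(G)/2\) for every graph, \eqref{eq:main} gives the exact path number of each graph of girth at least five in which the vertices of even degree are independent.

The proof has two new ingredients.
The first extends a construction of Lov\'asz~\cite{Lovasz}, which inserts an edge \(xa\) into a path decomposition provided that a path ends at every neighbor of \(x\).
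Fan~\cite[Lemma~3.4]{Fan} allowed some neighbors with no path end, as long as they are outnumbered by the paths ending at \(a\).
We allow arbitrarily many such neighbors, by borrowing path ends from distance two (see Lemma~\ref{lemma:transfer}).
The second ingredient handles parity.
As in~\cite{BJ,BS}, we delete a matching from \(\Ev(G)\) and restore it later.
The difficulty is that each restored edge leaves a vertex with no path end, which obstructs further insertions.
We split the graph into two subgraphs and decompose them separately.
The splitting is chosen so that the matching edges can be shared between the two subgraphs and restored in an order that avoids every obstruction.

Section~\ref{sec:notation} fixes the terminology and collects three known facts.
Section~\ref{sec:cells} contains the insertion lemma and a sufficient condition for \(\pn(G)=\odd(G)/2\).
Inequality~\eqref{eq:main} is proved in Section~\ref{sec:main-result}, and Section~\ref{sec:concluding} discusses what remains open.

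\section{Notation and auxiliary results}\label{sec:notation}

We write \(N_G(v)\) and \(d_G(v)\) for the neighborhood and the degree of a vertex \(v\), and \(G[S]\) for the subgraph induced by a vertex set \(S\).
For a set \(Y\) of edges, \(d_Y(v)\) is the number of edges of \(Y\) at \(v\), and \(G-Y\) and \(G+Y\) result from deleting and adding these edges.
A vertex is \emph{odd} or \emph{even} according to the parity of its degree.
Our results apply to the following class, which contains all graphs of girth at least five and all graphs with no even vertex.

\begin{definition}\label{def:admissible}
A graph is \emph{admissible} if no triangle contains an even vertex and no two even vertices have two common neighbors.
\end{definition}

Paths in a decomposition have at least one edge.
Given a function \(f\colon V(G)\to\{0,1,2,\ldots\}\), an \emph{\(f\)-decomposition} of \(G\) is a path decomposition in which exactly \(f(v)\) paths end at each vertex \(v\).
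It consists of \(\frac12\sum_v f(v)\) paths.
We write \(\one_v\) for the indicator function of a vertex \(v\), and \(\pi_G\) for the indicator function of the set of odd vertices of \(G\).
A \(\pi_G\)-decomposition of \(G\) is called \emph{tight}.

\begin{lemma}\label{lemma:forest}
Every forest has a tight decomposition.
\end{lemma}

\begin{proof}
If there is an edge, delete the edges of a path joining two leaves.
These leaves become isolated and no other degree changes parity, so induction applies.
\end{proof}

We need to follow the ends of paths through a long sequence of modifications.
Given a family of edge-disjoint paths in \(G\), we place a \emph{token} on each of the two ends of each path, and we write \(P(t)\) for the path of the token \(t\).
A path keeps its identity and its two tokens when it is modified.
An edge is \emph{covered} if it lies in a path of the family.
If \(z\) is a vertex of \(P(t)\) and \(t\) is not on \(z\), then the \emph{entry edge of \(t\) at \(z\)} is the last edge of the subpath of \(P(t)\) from \(t\) to \(z\).
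Distinct tokens have distinct entry edges at \(z\), even if they belong to the same path.

Suppose that \(t\) is on a vertex \(w\) and that \(wz\) is an uncovered edge.
Exactly one of the following operations applies.
\begin{itemize}
\item If \(z\notin V(P(t))\), we \emph{extend \(t\) to \(z\)}: we add \(wz\) to \(P(t)\) and move \(t\) to \(z\).
\item If \(z\in V(P(t))\), let \(w'z\) be the entry edge of \(t\) at \(z\), and note that \(w'\neq w\).
We \emph{rotate \(t\) at \(z\)}: we replace \(w'z\) by \(wz\) in \(P(t)\) and move \(t\) to \(w'\).
\end{itemize}
A rotation turns the path \(w\cdots w'z\cdots\) into the path \(w'\cdots wz\cdots\).
It changes neither the vertex set of the path nor its part beyond \(z\), and afterwards the entry edge of \(t\) at \(z\) is \(wz\).

The next lemma is the construction of Lov\'asz~\cite{Lovasz}.
We include the proof because we need to know how each token moves.

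\begin{lemma}\label{lemma:lovasz}
Consider a family of edge-disjoint paths in \(G\), a vertex \(z\), and a set \(S\subseteq N_G(z)\) that contains every \(w\) for which \(wz\) is covered.
Suppose that a token \(s_w\) on \(w\) is given for each \(w\in S\), and let \(b\in S\) be such that \(bz\) is uncovered.
Then there are distinct vertices \(b=b_0,b_1,\ldots,b_r\) in \(S\), with \(r\geq0\), such that we can rotate \(s_{b_0},\ldots,s_{b_{r-1}}\) at \(z\) in this order, moving each \(s_{b_i}\) to \(b_{i+1}\), and then extend \(s_{b_r}\) to \(z\).
The resulting family covers precisely \(bz\) and the edges covered before.
\end{lemma}

\begin{proof}
We define the sequence in the original family.
If \(P(s_{b_i})\) avoids \(z\), we stop and put \(r=i\).
Otherwise, let \(b_{i+1}z\) be the entry edge of \(s_{b_i}\) at \(z\).
This edge is covered, so \(b_{i+1}\in S\setminus\{b_0\}\).
As distinct tokens have distinct entry edges, \(b_{i+1}=b_{j+1}\) implies \(b_i=b_j\).
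Hence no vertex is repeated, and the sequence stops.
Rotating \(s_{b_i}\) covers \(b_iz\), uncovers \(b_{i+1}z\), and changes neither the vertex set of any path nor the entry edge at \(z\) of any other token.
So the operations can be performed as stated.
\end{proof}

Our last auxiliary result is a standard observation on vertex arboricity.
In it, two parallel edges count as a cycle.

\begin{lemma}\label{lemma:two-forests}
Let \(\Gamma\) be a loopless multigraph in which every nonempty vertex set \(S\) spans fewer than \(2|S|\) edges.
Then \(V(\Gamma)\) can be split into two sets, each of which induces a forest.
\end{lemma}

\begin{proof}
If \(\Gamma\) is nonempty, it has a vertex \(v\) of degree at most \(3\).
Split the other vertices by induction, and add \(v\) to a set to which it sends at most one edge.
\end{proof}

\section{Cells and tight decompositions}\label{sec:cells}

In this section we show how to insert an edge at a vertex \(x\) when many neighbors of \(x\) carry no token.
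Each such neighbor will be supplied with tokens by its own neighborhood.

\begin{definition}\label{def:accessible}
Let \(x\) be a vertex of a graph \(G\), and let \(f\colon V(G)\to\{0,1,2,\ldots\}\).
The \emph{cell} of a neighbor \(y\) of \(x\) is the set
\[
S(y)=\begin{cases}
\{y\} & \text{if } f(y)>0,\\
N_G(y)\setminus\{x\} & \text{if } f(y)=0.
\end{cases}
\]
We say that \(x\) is \emph{\(f\)-accessible} in \(G\) if there is a set \(R\subseteq N_G(x)\) such that
\begin{enumerate}[\rm (i)]
\item at most one neighbor of \(x\) lies outside \(R\);
\item \(f\) is positive on \(S(y)\) for every \(y\in R\); and
\item the cells \(S(y)\) with \(y\in R\) are pairwise disjoint.
\end{enumerate}
\end{definition}

For instance, \(x\) is \(f\)-accessible whenever \(f\) vanishes on at most one of its neighbors.

To prove the following lemma we keep rotating until an extension becomes possible, as in the lollipop method of Thomason~\cite{Thomason}.
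Here termination comes from counting tokens in two ways.

\begin{lemma}\label{lemma:transfer}
Let \(xa\) be an edge of a graph \(G\), and suppose that \(x\) is \(f\)-accessible in \(G\).
If \(G-xa\) has an \((f+\one_a)\)-decomposition, then \(G\) has an \((f+\one_x)\)-decomposition.
\end{lemma}

\begin{proof}
Let \(R\) be as in Definition~\ref{def:accessible}.
For \(y\in N_G(x)\), a \emph{state at \(y\)} is an \((f+\one_y)\)-decomposition of \(G-xy\) in which one token on \(y\) is declared \emph{active}.
Thus every vertex \(v\) carries exactly \(f(v)\) inactive tokens.
By hypothesis there is a state at \(a\).
Starting from it, we proceed in rounds.

Consider a round that starts with a state at \(y\) and active token \(t\).
If \(P(t)\) avoids \(x\), we extend \(t\) to \(x\) and stop, having found the required decomposition.
Otherwise, we rotate \(t\) at \(x\).
This gives a state at another neighbor \(z\) of \(x\), with active token \(t\).
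If \(z\notin R\), the round ends here.
If \(z\in R\), it ends with the following \emph{exchange at \(z\)}.

\begin{itemize}
\item Suppose that \(f(z)>0\).
Then \(t\) becomes inactive, and another token on \(z\) becomes active.

\item Suppose that \(f(z)=0\).
The path \(P(t)\) now has the form \(z\cdots yx\cdots\), so its first edge \(zb\) satisfies \(b\neq x\), that is, \(b\in S(z)\).
We \emph{retract} \(t\): we delete \(z\) and \(zb\) from \(P(t)\), and move \(t\) to \(b\), where it becomes inactive.
The path \(P(t)\) still contains the edge \(yx\).
Since \(f\) is positive on \(S(z)\), we can choose a token \(s_w\neq t\) on each \(w\in S(z)\).
As \(xz\) is uncovered, Lemma~\ref{lemma:lovasz} applies to \(z\), \(S(z)\), and \(b\).
It rotates some of the tokens \(s_w\) at \(z\), moving them within \(S(z)\), and extends one of them to \(z\).
This last token becomes active.
\end{itemize}

In both cases we obtain a state at \(z\).
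An exchange at \(z\) neither adds nor removes an edge incident to \(x\), and it leaves the formerly active token in \(S(z)\).
Every other token that it moves or activates was in \(S(z)\).
Since the cells of the vertices of \(R\) are disjoint, we have the following.

\begin{enumerate}[\rm (a)]
\item \emph{For \(z\in R\), an inactive token in \(S(z)\) can be moved or activated only by an exchange at \(z\).}
\end{enumerate}

Suppose that the process never stops.
Let \(T\) be the set of tokens that are active at the start of infinitely many rounds, and let \(K\) be the set of vertices \(y\) such that infinitely many rounds start with a state at \(y\).
From some round on, every round starts with a state at a vertex of \(K\) and with an active token in \(T\).
Call these rounds \emph{late}.
We prove two further properties.

\begin{enumerate}[\rm (a)]
\setcounter{enumi}{1}
\item \emph{No token of \(T\) is ever rotated during an exchange.}
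\end{enumerate}

Let \(s\) be a token that is rotated during an exchange at \(z\), and let \(Q=P(s)\).
Then \(f(z)=0\), and at this moment
\begin{equation}\label{eq:locked}
z\in V(Q)\quad\text{and}\quad xz\notin E(Q).
\end{equation}
We show that~\eqref{eq:locked} holds from then on.
Consider the first operation that violates it.
The path \(Q\) can lose the vertex \(z\) only by a retraction from \(z\).
Such a retraction immediately follows a rotation that removes \(xz\) from \(Q\), and \(Q\) did not have this edge.
The path \(Q\) can gain the edge \(xz\) only in a round that starts with a state at \(z\) whose active token belongs to \(Q\).
That token was extended to \(z\) at the end of the preceding round, which is impossible because \(Q\) already contained \(z\).
Thus \(Q\) contains \(z\) forever, and \(s\) is never extended to \(z\) again.
By~(a), the token \(s\) remains inactive and in \(S(z)\) forever.
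Hence \(s\notin T\), which proves~(b).

\begin{enumerate}[\rm (a)]
\setcounter{enumi}{2}
\item \emph{If a token \(t\) is rotated at \(x\) in a late round, then the edge that this rotation adds stays in \(P(t)\) until \(t\) is next rotated at \(x\).}
\end{enumerate}

Let \(xy\) be the added edge, and let \(t'\) be the other token of \(P(t)\).
An edge incident to \(x\) can leave \(P(t)\) only when \(t\) or \(t'\) is rotated at \(x\).
So~(c) is clear if \(t'\notin T\).
Suppose that \(t'\in T\).
By~(b), until \(t\) is next rotated at \(x\), the only changes to \(P(t)\) are retractions and extensions of \(t\) or \(t'\), which involve no edge at \(x\), and rotations of \(t'\) at \(x\).
None of these changes the entry edge of \(t\) at \(x\), which is \(xy\).
This proves~(c).

Now consider the start of a round so late that every token of \(T\) has been rotated at \(x\) in a late round, and an exchange at every vertex of \(K\cap R\) has occurred in a late round.
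Let the current state be at \(y_0\in K\).

For \(t\in T\), let \(e_t\) be the edge added by the most recent rotation of \(t\) at \(x\).
It joins \(x\) to a vertex of \(K\), and by~(c) it has been covered ever since.
In particular, \(e_t\neq xy_0\).
As a rotation adds only an uncovered edge, the edges \(e_t\) are also pairwise distinct.
Therefore
\[
|T|\leq|K|-1.
\]

For \(z\in K\cap R\), let \(t_z\) be the token made inactive by the most recent exchange at \(z\).
Then \(t_z\in T\), and by~(a) it is still inactive and in \(S(z)\).
The tokens \(t_z\) lie in disjoint cells, so they are distinct, and none of them is the active token, which is also in \(T\).
Therefore
\[
|T|\geq|K\cap R|+1\geq|K|.
\]
This contradiction shows that the process stops.
\end{proof}

Lemma~\ref{lemma:transfer} inserts an edge and shifts one path end along it.
If we do this all the way around a cycle, then the cycle is inserted and every vertex is the end of as many paths as before.
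This gives the next theorem.
We call a vertex \emph{linked} if it is even and has an even neighbor.

\begin{theorem}\label{theo:tight}
Let \(G\) be an admissible graph in which every vertex has at most one linked neighbor.
Then \(G\) has a tight decomposition, and so \(\pn(G)=\odd(G)/2\).
\end{theorem}

\begin{proof}
We use induction on the number of edges.
The hypotheses pass to every subgraph whose even vertices are all even in \(G\).
They also imply that an even vertex has at most one even neighbor.
By Lemma~\ref{lemma:forest}, we may assume that \(G\) has a cycle.

We first dispose of cut-edges, as in~\cite[Claim~2]{BJS}.
Suppose that \(uu'\) is a cut-edge with \(d_G(u),d_G(u')\geq2\), and let \(W\) be the vertex set of the component of \(G-uu'\) that contains \(u\).
By induction, \(G[W\cup\{u'\}]\) and \(G[(V(G)\setminus W)\cup\{u\}]\) have tight decompositions.
In the first one, the path through \(uu'\) ends at \(u'\), and in the second one it ends at \(u\).
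Replacing these two paths by their union gives a tight decomposition of \(G\).
So we may assume that every edge whose ends both have degree at least \(2\) lies in a cycle.

Next we choose a cycle to remove.
Every cycle has an odd vertex, so let \(v\) be an odd vertex that lies in a cycle.
If \(v\) has a linked neighbor, let \(e\) be the edge joining \(v\) to it.
Otherwise, let \(e\) be any edge at \(v\) that lies in a cycle.
In both cases \(e\) lies in a cycle, and we let \(C\) be a cycle through \(e\) with as few odd vertices as possible.
The other edge of \(C\) at \(v\) leads to a vertex that is not linked, and hence is odd or has only odd neighbors.
So we can write
\[
C=c_0c_1\cdots c_\ell,\qquad c_\ell=c_0,\qquad v=c_j,\qquad e=c_jc_{j+1},
\]
where \(c_0\) is odd, and either \(j=1\), or \(j=2\) and \(c_1\) is even.

Put \(G_0=G-E(C)\) and \(G_i=G_{i-1}+c_{i-1}c_i\) for \(1\leq i\leq\ell\), and let \(f=\pi_G-\one_{c_0}\).
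By induction, \(G_0\) has a tight decomposition, which is an \((f+\one_{c_0})\)-decomposition.
We will show that \(c_i\) is \(f\)-accessible in \(G_i\) for \(1\leq i\leq\ell\).
Lemma~\ref{lemma:transfer} then yields an \((f+\one_{c_i})\)-decomposition of \(G_i\) for each \(i\) in turn, and for \(i=\ell\) this is a tight decomposition of \(G\).

Fix \(i\), and let \(x=c_i\).
Below, the words odd, even, and linked refer to \(G\), while cells are taken in \(G_i\).
The function \(f\) vanishes exactly on \(c_0\) and the even vertices.
So the cell of a neighbor \(y\neq c_0\) of \(x\) is \(\{y\}\) if \(y\) is odd, and \(N_{G_i}(y)\setminus\{x\}\) if \(y\) is even.
These cells are pairwise disjoint, since an intersection would give a triangle with an even vertex, or two even vertices with two common neighbors.
Call \(y\in N_{G_i}(x)\) \emph{bad} if \(y=c_0\) or \(f\) vanishes somewhere on \(S(y)\).
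It suffices to prove that at most one vertex is bad.

Call a vertex \emph{near} if it is \(c_0\) or an even neighbor of \(c_0\) in \(G\).
By admissibility, each vertex other than \(c_0\) has at most one near neighbor in \(G\).
Every bad vertex \(y\) satisfies one of the following:
\begin{enumerate}[\rm (1)]
\item \(x\neq c_0\) and \(y\) is near;
\item \(x\) is odd and \(y\) is linked.
\end{enumerate}
Indeed, (1) holds if \(y=c_0\) or \(c_0\in S(y)\).
Otherwise \(y\) is even and its unique even neighbor lies in \(S(y)\), which gives~(2).

Each of (1) and (2) holds for at most one neighbor of \(x\).
Suppose that there are two bad vertices, and hence one of each type.
Then \(x\) is odd and \(x\neq c_0\), so \(j\leq i<\ell\).
The vertex \(c_{i+1}\) is adjacent to \(x\) in \(G\) but not in \(G_i\).
It therefore differs from both bad vertices, and so it is neither near nor linked.
This has two consequences.
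First, \(x\) has a linked neighbor other than \(c_{i+1}\), so the choice of \(e\) gives \(x\neq v\), that is, \(i>j\).
Second, either \(c_{i+1}\) is an odd vertex other than \(c_0\), or it is even and \(c_{i+2}\) is an odd vertex other than \(c_0\).
Thus one of \(c_{i+1},\ldots,c_{\ell-1}\) is odd.

Since \(x\) has a near neighbor, there is a path \(Q\) from \(x\) to \(c_0\) with no odd internal vertex.
This path avoids \(v\), and hence \(e\).
Following \(c_{j+1}\cdots c_i\), then \(Q\), and then \(c_0\cdots c_j\), we obtain a walk in \(G-e\) between the ends of \(e\) whose odd vertices all lie in \(\{c_0,\ldots,c_i\}\).
So some cycle through \(e\) has fewer odd vertices than \(C\), a contradiction.
\end{proof}

\section{Main result}\label{sec:main-result}

We now prove~\eqref{eq:main}.
After deleting a matching, we split the graph into two subgraphs to which Theorem~\ref{theo:tight} applies, and then we restore the matching without using any new path.

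\begin{theorem}\label{theo:main}
Every admissible graph \(G\) of order \(n\) satisfies
\[
\pn(G)\;\leq\;\frac{\odd(G)}{2}+\nu\big(\Ev(G)\big)\;\leq\;\Big\lfloor\frac n2\Big\rfloor .
\]
In particular, every graph of girth at least five is a Gallai graph.
\end{theorem}

\begin{proof}
The middle term is an integer, and it is at most \(n/2\) because \(\Ev(G)\) has \(n-\odd(G)\) vertices.
So only the first inequality needs proof.

Let \(M\) be a maximum matching of \(\Ev(G)\), and let \(U\) be the set of even vertices that \(M\) does not cover.
The set \(U\) is independent.
For a vertex \(a\) covered by \(M\), let \(\bar a\) denote its partner in \(M\).

\begin{claim}\label{claim:A}
Every edge of \(M\) has an end with no neighbor in \(U\).
\end{claim}

\begin{proof}
Suppose that \(ua\) and \(\bar au'\) are edges, with \(u,u'\in U\).
If \(u=u'\), then \(G\) has a triangle of even vertices.
Otherwise, \(ua\bar au'\) is an augmenting path for \(M\) in \(\Ev(G)\).
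Both cases are impossible.
\end{proof}

Choose one such end from each edge of \(M\), and let \(A\) be the set of chosen vertices.
Let \(B=V(G)\setminus(A\cup U)\).
Thus \(B\) consists of the odd vertices and the partners of the vertices of \(A\), and
\begin{equation}\label{eq:count}
|A|+|B|=\odd(G)+2|M|.
\end{equation}
Let \(X\) be the set of edges of \(G-M\) between \(A\) and \(B\).
The next claim tells us how to share \(X\) between the two subgraphs.
Its first two items will allow us to apply Theorem~\ref{theo:tight}, and the last two give the order in which the edges of \(M\) are restored.

\begin{claim}\label{claim:split}
There are a set \(J\subseteq X\), a partition of \(A\) into possibly empty sets \(Z\), \(A_1\), \(A_2\), and linear orders on \(A_1\) and \(A_2\), such that
\begin{enumerate}[\rm (i)]
\item no edge of \(J\) meets \(Z\), and each vertex of \(B\) is joined to \(Z\) by at most one edge of \(X\);
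\item \(d_J(b)\) is even for every \(b\in B\), and a vertex \(a\in A\) lies in \(Z\) if and only if \(d_{G[A]}(a)+d_J(a)\) is even;
\item if \(a,c\in A_1\) and \(\bar ac\in J\), then \(a\) precedes \(c\);
\item if \(a,c\in A_2\) and \(a\bar c\in X\setminus J\), then \(a\) precedes \(c\).
\end{enumerate}
\end{claim}

\begin{proof}
Let \(A_0\) be the set of even vertices of \(G[A]\).
Take a maximal family of paths of length two that have both edges in \(X\) and both ends in \(A_0\), and no two of which share an end.
Let \(J_0\) be the set of their edges, and let \(Z\) be the set of vertices of \(A_0\) that lie in none of them.
Then \(d_{J_0}\) is \(1\) on \(A_0\setminus Z\), is \(0\) on the rest of \(A\), and is even on \(B\).
Together with the maximality of the family, this gives (i) and (ii) with \(J_0\) in place of \(J\).
It also shows that \(J_0\) contains no cycle.

Let \(X'\) be the set of edges of \(X\) that do not meet \(Z\), and extend \(J_0\) to a maximal acyclic set \(F\subseteq X'\).
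Define a digraph \(\Gamma\) on \(A\setminus Z\) with an arc from \(a\) to \(c\) whenever \(\bar ac\in F\).
There are no loops, because \(F\cap M=\emptyset\).
The arcs inside a nonempty set \(S\) correspond to distinct edges of \(F\) inside \(S\cup\{\bar a\colon a\in S\}\), so there are fewer than \(2|S|\) of them.
By Lemma~\ref{lemma:two-forests}, applied to the underlying multigraph, \(A\setminus Z\) splits into sets \(A_1\) and \(A_2\) such that \(\Gamma[A_1]\) and \(\Gamma[A_2]\) have no directed cycles.
Order \(A_1\) so that all arcs of \(\Gamma[A_1]\) point forwards, and order \(A_2\) so that all arcs of \(\Gamma[A_2]\) point backwards.

Let \(Y\) be the set of edges of \(X'\setminus F\) of the form \(a\bar c\) with \(a,c\in A_2\).
For each \(e\in Y\), the maximality of \(F\) gives a cycle \(C_e\) that consists of \(e\) and edges of \(F\).
Let \(J\) be the symmetric difference of \(J_0\) and all the sets \(E(C_e)\) with \(e\in Y\).
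Then \(d_J\) and \(d_{J_0}\) have the same parity at every vertex, and
\[
Y\subseteq J\subseteq F\cup Y\subseteq X'.
\]
Hence (i) and (ii) hold for \(J\).
An edge \(\bar ac\) as in~(iii) lies in \(J\setminus Y\), and so in \(F\).
It gives an arc from \(a\) to \(c\) in \(\Gamma[A_1]\), so \(a\) precedes \(c\).
An edge \(a\bar c\) as in~(iv) lies in \(X'\setminus Y\), and so in \(F\), by the definition of \(Y\).
It gives an arc from \(c\) to \(a\) in \(\Gamma[A_2]\), so again \(a\) precedes \(c\).
\end{proof}

Let \(L\) be a maximal matching of \(G[Z]\), and let \(I=Z\setminus V(L)\).
The set \(I\) is independent.
Put
\[
M_1=\{a\bar a\colon a\in V(L)\cup A_1\}
\qquad\text{and}\qquad
M_2=\{a\bar a\colon a\in A_2\}.
\]
Let \(G_1\) be the spanning subgraph of \(G\) with edge set \(\big(E(G[A])\setminus L\big)\cup J\).
Let \(G_2\) be obtained from \(G-\big(E(G_1)\cup M_1\cup M_2\big)\) by attaching a new leaf to \(\bar a\) for each \(a\in I\).
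Apart from these \(|I|\) new edges, the sets \(E(G_1)\), \(E(G_2)\), \(M_1\), and \(M_2\) partition \(E(G)\).

\begin{claim}\label{claim:G1}
The set of odd vertices of \(G_1\) is \(A\setminus I\), and \(G_1\) has a tight decomposition.
\end{claim}

\begin{proof}
By Claim~\ref{claim:split}(ii), the odd vertices of \(G_1+L\) are those of \(A\setminus Z\).
Deleting \(L\) makes the vertices of \(V(L)\) odd as well, which proves the first assertion.

Every edge of \(G_1\) has an end in \(A\).
So a triangle of \(G_1\) would meet \(A\), and a \(4\)-cycle of \(G_1\) would have two opposite vertices in \(A\).
As the vertices of \(A\) are even in \(G\), neither exists, and \(G_1\) is admissible.
Furthermore, \(I\) is independent and meets no edge of \(J\), so every edge of \(G_1\) has an end in \(A\setminus I\).
Hence \(G_1\) has no linked vertex, and Theorem~\ref{theo:tight} applies.
\end{proof}

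\begin{claim}\label{claim:G2}
The odd vertices of \(G_2\) are the vertices of \(B\) and the \(|I|\) new leaves, and \(G_2\) has a tight decomposition.
\end{claim}

\begin{proof}
The odd vertices of \(G-(M_1\cup M_2)\) are those of \(A\setminus I\) and those of \(B\setminus\{\bar a\colon a\in I\}\).
By Claim~\ref{claim:G1}, deleting \(E(G_1)\) changes parities exactly on \(A\setminus I\).
Attaching the leaves then makes the remaining vertices of \(B\) odd.
This proves the first assertion.

The set of even vertices of \(G_2\) is therefore \(A\cup U\).
These vertices are even in \(G\), and every cycle of \(G_2\) is a cycle of \(G\), so \(G_2\) is admissible.
No vertex of \(U\) has a neighbor in \(A\cup U\), and the edges of \(G_2\) inside \(A\) are those of \(L\).
Thus the set of linked vertices of \(G_2\) is \(V(L)\), and each vertex of \(A\cup U\) has at most one linked neighbor.
The new leaves have none.
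Finally, the edges of \(M\) at \(V(L)\) belong to \(M_1\), so every edge of \(G_2\) between \(B\) and \(V(L)\) lies in \(X\).
By Claim~\ref{claim:split}(i), each vertex of \(B\) has at most one linked neighbor too.
So Theorem~\ref{theo:tight} applies.
\end{proof}

\begin{claim}\label{claim:restore}
We have \(\pn(G_1+M_1)\leq(|A|-|I|)/2\) and \(\pn(G_2+M_2)\leq(|B|+|I|)/2\).
\end{claim}

\begin{proof}
These are the sizes of the tight decompositions given by Claims~\ref{claim:G1} and~\ref{claim:G2}.
We insert the missing edges one at a time, as follows.
Let \(x\) and \(w\) be distinct nonadjacent vertices of a graph with a path decomposition, and suppose that \(w\) and all neighbors of \(x\) carry tokens.
Let \(f\) count the tokens on each vertex, omitting one token on \(w\).
Once \(xw\) is added, \(f\) vanishes on at most one neighbor of \(x\), so Lemma~\ref{lemma:transfer} applies.
It gives a decomposition of the enlarged graph with one token fewer on \(w\), one token more on \(x\), and the same number on every other vertex.
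We call this \emph{inserting \(xw\) towards \(x\)}.
It does not change the number of paths.

Start with the tight decomposition of \(G_1\), which has a token on each vertex of \(A\setminus I\).
Go through the vertices of \(V(L)\) in any order, and then through those of \(A_1\) in their given order.
For each such vertex \(a\), insert \(a\bar a\) towards \(\bar a\).
To see that this is possible, note that a vertex of \(A\setminus I\) loses its token only in its own turn.
In particular, \(a\) still has its token.
Any current neighbor \(c\) of \(\bar a\) satisfies \(\bar ac\in J\), and so \(c\in A_1\cup A_2\) by Claim~\ref{claim:split}(i).
If \(c\) had been treated before \(a\), then both would lie in \(A_1\), contrary to Claim~\ref{claim:split}(iii).
So \(c\) still has its token as well.

Now start with the tight decomposition of \(G_2\), which has a token on each vertex of \(B\).
Go through the vertices \(a\in A_2\) in their given order, and insert \(a\bar a\) towards \(a\).
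When the turn of \(a\) comes, the only vertices of \(B\) that have lost their tokens are the vertices \(\bar c\) such that \(c\in A_2\) precedes \(a\).
In particular, \(\bar a\) has a token.
Since \(a\notin V(L)\) and \(a\) has no neighbor in \(U\), every current neighbor \(b\) of \(a\) lies in \(B\) and satisfies \(ab\in X\setminus J\).
By Claim~\ref{claim:split}(iv), \(b\) still has its token.
So every insertion is possible.
\end{proof}

Finally, take minimum path decompositions of \(G_1+M_1\) and \(G_2+M_2\), and delete the new leaves.
This only shortens or eliminates paths, and the remaining paths form a path decomposition of \(G\).
By Claim~\ref{claim:restore} and~\eqref{eq:count},
\[
\pn(G)\;\leq\;\frac{|A|-|I|}{2}+\frac{|B|+|I|}{2}\;=\;\frac{\odd(G)}{2}+|M|,
\]
as required.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The bound \(\lfloor n/2\rfloor\) in Theorem~\ref{theo:main} is attained whenever all degrees are odd.
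Equality holds in~\eqref{eq:main} for every admissible graph whose even vertices are independent, and also for disjoint unions of \(5\)-cycles.
The theorem says something about arbitrary graphs too.
If \(s\) even vertices of \(G\) lie in cycles of length at most four, then attaching a leaf to each of them gives an admissible graph, and so \(\pn(G)\leq\lfloor(n+s)/2\rfloor\).

Conjecture~\ref{conj:gallai} remains open in general, and our argument does not settle it for all triangle-free graphs.
In particular, Theorem~\ref{theo:main} does not contain the theorem of~\cite{BJS}, which allows arbitrary \(4\)-cycles.
Neither condition in Definition~\ref{def:admissible} can be dropped from~\eqref{eq:main}.
For \(K_3\), the right-hand side is \(1\) and the path number is \(2\).
For \(K_{2,2k}\), the right-hand side is \(2\) and the path number is at least \(k\).

In a triangle-free graph, the only step of our proof that fails is the disjointness of the cells.
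When cells overlap, a few tokens may serve many neighbors of \(x\), and the inequality \(|T|\geq|K|\) in Lemma~\ref{lemma:transfer} is lost.
It would be interesting to know whether disjointness can be replaced by a condition of Hall type.
Bipartite graphs with a perfect matching seem a natural first case.

\end{document}
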